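\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\title{Adjoint systems of Weil divisors on $\varepsilon$-lc varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $N$ be a nef and big Weil divisor on a projective $\eps$-lc
variety $X$ of dimension $d$. Birkar proved that $|aK_X+lN|$ is
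birational once $a$ and $l/a$ exceed constants depending on $d$ and
$\eps$. We show that $a=2$ is always enough: $|2K_X+lN|$ is birational
for all $l\ge l_1(d,\eps)$. The main step is that the Seshadri constant
of $K_X+lN$ at a very general point tends to infinity with $l$,
uniformly in $X$ and $N$, although the volume of $N$ can be
arbitrarily small.
\end{abstract}
\maketitle

\section{\bf Introduction}

Uniform bounds for adjoint linear systems are a basic tool of
birational geometry. The divisors which occur in the minimal model
program are usually not Cartier, so one needs such bounds for Weil
divisors.

Let $X$ be a complex projective $\eps$-lc variety of dimension $d$,
and let $N$ be a nef and big $\bQ$-Cartier Weil divisor on $X$. The
problem is to find $a$ and $l$, independent of $X$ and $N$, for which
$|aK_X+lN|$ is birational, that is, defines a birational map.

If $N$ is Cartier, one may take $a=1$ and $l$ depending only on $d$,
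by Ein, K\"uchle, Lazarsfeld \cite{EKL} and Koll\'ar \cite{Ko}. For
Weil divisors, Birkar \cite[Theorem 1.1]{B23} proved that $a=1$ and
$l=l(d,\eps)$ work if $N-K_X$ is pseudo-effective. Without that
hypothesis he proved that $|aK_X+lN|$ is birational when both $a$ and
$l/a$ exceed unspecified constants depending on $d$ and $\eps$
\cite[Corollary 1.2]{B23}. This leaves the question of how many copies
of $K_X$ are really needed. The difficulty is that no bounded multiple
of $N$ need move: even on surfaces with Du Val singularities, $N^2$
can be arbitrarily small (Remark \ref{examples}).

Our first result says that one copy of $K_X$ repairs this. For a big
$\bQ$-divisor $D$, let $e(D)$ be its moving Seshadri constant at a
very general point (Definition \ref{minima}).

\begin{thm}\label{seshadri}
Given $d$, $\eps$ and $s>0$, there is an integer $l_0=l_0(d,\eps,s)$
with the following property. Let $X$ be a projective $\eps$-lc variety
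of dimension $d$ and $N$ a nef and big Weil divisor on $X$. Then
$K_X+lN$ is big and $e(K_X+lN)>s$ for all $l\ge l_0$.
\end{thm}

{}From this we deduce the main result.

\begin{thm}\label{main}
There are constants $l_1=l_1(d,\eps)$ and, for each rational
$\delta>0$, $c=c(d,\eps,\delta)$ such that for all $X$ and $N$ as in
Theorem \ref{seshadri}:

(i) $|aK_X+lN|$ is birational for all integers $a\ge 2$ and
$l\ge (a-1)l_1$;

(ii) if $tN-K_X$ is pseudo-effective, $t\ge0$, then $|K_X+lN|$ is
birational for all integers $l\ge \delta t+c$;

(iii) if $K_X-l_1N$ is pseudo-effective, then $|2K_X|$ is birational.
\end{thm}

For Weil divisors, part (i) replaces the first constant of
\cite[Corollary 1.2]{B23} by $2$, in every dimension and for every
$\eps$. Part (ii) gives a bound $o(t)$, where \cite[Theorem 1.1]{B23}
gives $O(t)$. Our proof uses both of Birkar's results, and our
constants are not explicit. We do not decide whether (i) also holds
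with $a=1$ and a uniform bound on $l$.

The proof studies a fibration whose fibres $V$ have bounded volume. A
Weil divisor can have small degree on $V$ only if $V$ meets the
singularities of the ambient variety badly, and we exclude this by the
Kawamata--Viehweg vanishing theorem. Several of the tools are borrowed.
Fibrations arising from small Seshadri constants go back to \cite{EKL}
and Hwang--Keum \cite{HK}. Successive minima are due to Ambro--Ito
\cite{AI}, and were used for Seshadri constants by Balla\"y \cite{Bal}.
The passage to a bounded log smooth model follows
\cite[Section 4]{B19}. The vanishing argument is a first order form of
the Koll\'ar--Shokurov connectedness lemma, which J. A. Chen, M. Chen
and C. Jiang \cite{CCJ} used to show that certain canonical pencils on
3-folds are free.

We take $0<\eps\le 1$. A variety is $\eps$-lc if it is normal, its
canonical divisor is $\bQ$-Cartier, and all log discrepancies are at
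least $\eps$. The prefix ``sub'' allows a boundary with negative
coefficients. Weil divisors have integer coefficients, and a divisor
called nef is understood to be $\bQ$-Cartier. We write $\sim_\bQ$ for
$\bQ$-linear equivalence.

\section{\bf Successive minima of adjoint divisors}

This section proves Theorem \ref{seshadri}. We use the negativity
lemma and the Kawamata--Viehweg vanishing theorem as in \cite{KM}.

\begin{defn}\label{minima}
Let $D$ be a big $\bQ$-divisor on a smooth projective variety $Y$ of
dimension $d$. For $x\in Y$ and $\mu>0$ put
$$\Bs_\mu(D;x):=\bigcap\{\Supp G\ :\ 0\le G\sim_\bQ D,\
\mult_xG\ge\mu\},$$
which is $Y$ if there is no such $G$. Following \cite{AI}, the {\it
successive minima} of $D$ are the numbers
$$e_j(D):=\inf\{\mu>0\ :\ \codim_x\Bs_\mu(D;x)<j\},\qquad 1\le j\le d,$$
where $x$ is very general. Thus $e_1(D)\ge\dots\ge e_d(D)$. We set
$e_0(D):=+\infty$ and $e(D):=e_d(D)$.
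\end{defn}

These numbers do not change under birational pull-back, so they are
also defined on normal varieties. If $D'-D\sim_\bQ G_0\ge0$, then
\begin{equation}\label{mono}
\Bs_\mu(D';x)\subset \Bs_\mu(D;x)\cup\Supp G_0,\qquad
e_j(D')\ge e_j(D).
\end{equation}

\begin{setup}\label{known}{\bf Known results.} We use the following.
\begin{itemize}
\item[(A)] (\cite[Theorem 1.1]{B23}) There is $m=m(d,\eps)$ such that
$|mL|$ is birational whenever $L$ is a nef and big Weil divisor on a
projective $\eps$-lc $d$-fold $X$ and $L-K_X$ is pseudo-effective.
\item[(B)] (A consequence of \cite[Corollary 1.2]{B23}) For $X$ and $N$
as in Theorem \ref{seshadri}, $K_X+lN$ is big for all $l$ larger than
a constant depending only on $d$ and $\eps$.
\item[(C)] (\cite[Theorems 1.3 and 1.6]{HMX}; see also
\cite[Theorem 1.5]{B23}) Projective $\eps$-lc varieties of fixed
dimension whose canonical divisor is ample of bounded volume form a
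bounded family.
\item[(D)] (\cite{AI}) In Definition \ref{minima} one has
$\vol(D)\le d!\,e_1(D)\cdots e_d(D)$.
\end{itemize}
\end{setup}

The next lemma is the differentiation argument of \cite{EKL}, in the
form given by Nakamaye \cite{Nak}.

\begin{lem}\label{diff}
Fix $D$ and $\mu$ as in Definition \ref{minima}. There is a closed set
$\mathcal B\subset Y\times Y$ whose fibre over a very general point
$y$ of the second factor is $\Bs_\mu(D;y)$. If $x$ is very general and
$V$ is a component of $\Bs_\mu(D;x)$ through $x$, then
$$\mult_VG\ge\mult_xG-\mu\qquad\text{for all }\ 0\le G\sim_\bQ D.$$
\end{lem}
\begin{proof}
For integers $q,n$ with $qD$ integral, the spaces
$H^0(\cO_Y(qD)\otimes\mathfrak m_y^n)$ form a vector bundle over a dense
open set of points $y$. Intersect their base loci, for all $n\ge q\mu$,
over the generic point of $Y$, and let $\mathcal B$ be the closure.

Since $x$ is very general, $V\times\{x\}$ lies in a component
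$\mathcal V$ of $\mathcal B$ which contains the diagonal. Write
$qG=\operatorname{div}(s)$ with $s\in H^0(qD)$, and put $n=q\mult_xG$.
Extend $s$ to a family of sections $s_y$, for $y$ near $x$, with
$\mult_ys_y\ge n$. A derivative of $s_y$ with respect to $y$, of order
at most $n-q\mu$, has multiplicity at least $q\mu$ at $y$. So it
vanishes on $\mathcal V$. As $\mathcal V$ dominates the first factor,
such derivatives detect the multiplicity along $\mathcal V$
\cite[Proposition 2.3]{EKL}. This multiplicity is therefore at least
$n-q\mu$. Now restrict to $y=x$.
\end{proof}

A gap between two successive minima produces a fibration.

\begin{lem}\label{gap}
Let $D$ be nef and big on $Y$. Let $b\ge1$ and $0\le r<d$ be integers,
and put $k=d-r$, $\mu=b+1$ and $v=4^dd!\,b^d$. Assume
$$e_r(D)>4\mu,\qquad e_{r+1}(D)\le b.$$
Then, after replacing $Y$ by a higher model, there is a morphism
$f:Y\to T$ onto a smooth projective variety of dimension $r$ whose
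fibre $V$ through a very general point $x$ is an irreducible component
of $\Bs_\mu(D;x)$. Moreover $D^k\cdot V\le v$.
\end{lem}
\begin{proof}
If $r=0$, let $T$ be a point and use (D). Let $r>0$ and write
$e_j=e_j(D)$. Both $\Bs_\mu(D;x)$ and $\Bs_{2\mu}(D;x)$ have dimension
$k$ at $x$. Let $V\ni x$ be a $k$-dimensional component of the first
set. It is also a component of the second.

We construct effective cycles $\Gamma_j$ of codimension $j$, for
$0\le j\le r$, all of whose components contain $V$. Put $\Gamma_0=Y$.
Since $\Bs_{e_j/2}(D;x)$ has codimension at least $j$ at $x$, there is
$0\le G_j\sim_\bQ D$ with $\mult_xG_j\ge e_j/2$ which contains no
component of $\Gamma_{j-1}$. Let $\Gamma_j$ be the part of
$\Gamma_{j-1}\cdot G_j$ formed by the components containing $V$. Lemma
\ref{diff} gives $\mult_VG_j\ge e_j/4$. As $D$ is nef,
$$D^d\ \ge\ D^k\cdot\Gamma_r\ \ge\ 4^{-r}e_1\cdots e_r\,(D^k\cdot V).$$
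Together with (D), this gives $D^k\cdot V\le v$.

By Lemma \ref{diff}, any $0\le G\sim_\bQ D$ with $\mult_xG\ge2\mu$ has
multiplicity at least $\mu$ at every point $y\in V$. Hence
$\Bs_\mu(D;y)\subset\Bs_{2\mu}(D;x)$. A very general point $y$ of $V$ is
very general in $Y$ and lies on no other component of
$\Bs_{2\mu}(D;x)$. For such $y$, the only component of $\Bs_\mu(D;y)$
through $y$ is therefore $V$. It follows that, for general $y\in Y$,
the fibre $\mathcal B_y$ has a unique component $V_y$ through $y$. The
map $y\mapsto V_y$ is a rational map to the Hilbert scheme, and the
closure of its fibre through $x$ is $V$. Resolving it gives $f$.
\end{proof}

\begin{setup}\label{assume}{\bf Assumption.} Until the end of the proof
of Theorem \ref{key}, $X$ is a projective $\eps$-lc variety of
dimension $d$, and $M$ is a nef and big Weil divisor on $X$ such that
$K_X+M$ is big.
\end{setup}

\begin{setup}\label{setup}{\bf Set up.} Choose $\Delta\sim_\bQ M$ with
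$(X,\Delta)$ klt. By \cite{BCHM}, this pair has a $\bQ$-factorial
minimal model $X\dashrightarrow X'$. Let $M'$ be the push-forward of
$M$. Take a common resolution $p:Y\to X$, $\pi:Y\to X'$ such that the
exceptional locus of $\pi$ is a simple normal crossing divisor. Put
$$Q:=\pi^*(K_{X'}+M'),\qquad M_Y:=p^*M.$$
Both are nef and big. We have $p^*(K_X+M)=Q+F$, with $F$ effective and
$\pi$-exceptional. Adding $F$ identifies the effective $\bQ$-divisors
in the classes of $Q$ and $Q+F$. So $e_j(Q)=e_j(K_X+M)$ for all $j$.

Define $B$ and $B'$ by
\begin{equation}\label{crepant}
K_Y+B+M_Y=Q,\qquad K_Y+B'=\pi^*K_{X'}.
\end{equation}
Both are $\pi$-exceptional. Since $K_Y+B=p^*K_X-F$, the pair $(Y,B)$ is
sub-$\eps$-lc. The negativity lemma gives $M_Y\le\pi^*M'$, so
$B'\le B$. Hence $X'$ is $\eps$-lc.

Now (A) applies to $K_{X'}+M'$. Taking $Y$ high enough, we get
$$mQ\sim_\bQ A+F_A,$$
where $m=m(d,\eps)$, $F_A\ge0$, and $|A|$ is base point free and
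birational. All of this remains true on higher models $Y$.
\end{setup}

The positive coefficients of $B$ may be very small. Even so, their
support has bounded degree.

\begin{lem}\label{support}
Let $\Sigma$ be the reduced sum of the components of $B$ with positive
coefficient. Then $((d+1)m+1)Q-\Sigma$ is $\bQ$-linearly equivalent to
an effective divisor.
\end{lem}
\begin{proof}
Let $j\ge0$, and let $G\sim K_Y+jA$ be a divisor with $\pi_*G\ge0$. The
divisor
$$G+B+jF_A\sim_\bQ (jm+1)Q-M_Y$$
has effective push-forward, and its negative is $\pi$-nef. By the
negativity lemma,
\begin{equation}\label{neg}
G+B+jF_A\ge0.
\end{equation}

General sections of $A$ define a generically finite morphism
$Y\to\bP^d$. Let $R\sim K_Y+(d+1)A$ be its ramification divisor, and put
$S=R+B+(d+1)F_A\ge0$. As $M_Y$ is big, it suffices to show that
$\mult_ES\ge1$ for each component $E$ of $\Sigma$.

If $A|_E$ is not big, then $E$ is contracted, so $E\le R$ and we are
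done. If $A|_E$ is big, then $K_E+dA|_E$ is linearly equivalent to the
ramification divisor of a morphism $E\to\bP^{d-1}$. Since
$H^1(K_Y+dA)=0$, some $R'\in|K_Y+E+dA|$ does not contain $E$. Applying
\eqref{neg} to $G=R'-E$ gives $\mult_E(B+dF_A)\ge1$, and again
$\mult_ES\ge1$.
\end{proof}

The following theorem is the heart of the paper. It makes the
successive minima large one at a time.

\begin{thm}\label{key}
For each integer $b\ge1$ there is a positive integer
$\beta=\beta(d,\eps,b)$ such that, under Assumption \ref{assume} and
for $0\le r<d$,
$$e_r(K_X+M)>\beta\quad\Longrightarrow\quad
e_{r+1}\bigl(K_X+(\beta+1)M\bigr)>b.$$
\end{thm}

\begin{proof}
Suppose that $e_r(K_X+M)>\beta$ and $e_{r+1}(K_X+(\beta+1)M)\le b$. We
derive a contradiction when $\beta$ is large in terms of $d,\eps,b$.
The constants $C_i$ below depend only on $d,\eps,b$. Let $k,\mu,v$ be
as in Lemma \ref{gap}, and assume $\beta\ge4\mu$.
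\medskip

{\bf Step 1}. {\it The fibration.}

Put $D=Q+\beta M_Y=p^*(K_X+(\beta+1)M)-F$. By \eqref{mono},
$e_r(D)\ge e_r(Q)>\beta$ and $e_{r+1}(D)\le b$. Lemma \ref{gap} gives
$f:Y\to T$, whose fibre $V$ through a very general point $x$ satisfies
$(Q+\beta M_Y)^k\cdot V\le v$. Since $A|_V$ is nef and big and
$F_A|_V$ is effective, we obtain
\begin{equation}\label{numbers}
m^{-d}\le Q^k\cdot V\le v,\qquad k\,Q^{k-1}\cdot M_Y\cdot V\le v/\beta,
\end{equation}
and then, using Lemma \ref{support},
\begin{equation}\label{degrees}
\begin{gathered}
A^k\cdot V\le C_1,\qquad A^{k-1}\cdot Q\cdot V\le C_1,\qquad
A^{k-1}\cdot\Sigma\cdot V\le C_1,\\
A^{k-1}\cdot M_Y\cdot V\le C_1/\beta.
\end{gathered}
\end{equation}
By \eqref{mono} we have $V\subset\Bs_\mu(Q;x)\subset\Bs_\beta(Q;x)$. The
last set has dimension at most $k$ at $x$, because $e_r(Q)>\beta$.
Thus
\begin{equation}\label{component}
V\text{ is a component of both }\Bs_\mu(Q;x)\text{ and }\Bs_\beta(Q;x).
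\end{equation}

Steps 2--4 prove the following statement.
\begin{itemize}
\item[$(*)$] {\it If $E\subset Y$ is a $\pi$-exceptional prime divisor
and $V$ is a general fibre, then $E|_V$ is exceptional for
$V\to\pi(V)$.}
\end{itemize}
This is trivial for $r=0$, so in these steps we assume $r>0$.
\medskip

{\bf Step 2}. {\it A bounded model of the fibration.}

Choose $k+2$ sections of $A$ which have no common zero on $V$ and map
$V$ birationally onto a hypersurface of $\bP^{k+1}$. Over a dense open
set $T^\circ\subset T$, they map $Y^\circ:=f^{-1}(T^\circ)$ birationally
onto a family $\overline Y\subset\bP^{k+1}\times T^\circ$ of integral
hypersurfaces. We shall shrink $T^\circ$ freely.

By \eqref{degrees}, $\overline Y$ is defined by a form $P_1$ of degree
at most $C_1$. On the generic fibre, the divisorial part of the image
of $\Sigma$ also has degree at most $C_1$. So it lies in the zero set
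of a form $P_2$ of degree at most $C_1$ which is not divisible by
$P_1$.

Such pairs of forms have a parameter space of finite type. By
resolution of singularities and Noetherian induction, this space is a
finite union of strata, each carrying a simultaneous log resolution.
Pulling back from one stratum, we get a smooth projective morphism
$Z\to T^\circ$ and a birational morphism $Z\to\overline Y$ such that:
\begin{itemize}
\item[(a)] a reduced simple normal crossing divisor $\Gamma\subset Z$
contains the exceptional divisors of $Z\to\overline Y$ and the preimage
of $\{P_2=0\}$;
\item[(b)] there is a relatively very ample divisor $H$ on $Z$ such
that, on every fibre, $C_2A_Z-H$ is linearly equivalent to an
effective divisor, where $A_Z$ is the pull-back of $\cO_{\bP^{k+1}}(1)$.
\end{itemize}
A horizontal prime divisor on $Z$ which is not in $\Gamma$ is a
divisor on the normalization of $\overline Y$. So it is a divisor on
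$Y$, and by (a) it is not in $\Sigma$.

Replace $Y$ by a higher model for which $\rho:Y^\circ\to Z$ is a
morphism. Since $(Y,B)$ is sub-$\eps$-lc, after shrinking $T^\circ$ we
have
\begin{equation}\label{boundary}
\rho_*B\le(1-\eps)\Gamma.
\end{equation}
Fix $0\le M_1\sim_\bQ M_Y$. Shrinking once more, we may assume that $f$
is smooth over $T^\circ$, that $M_1$ contains no fibre $Y_t$ with
$t\in T^\circ$, and that $\rho$ is an isomorphism over the generic
point of every fibre $Z_t$.
\medskip

{\bf Step 3}. {\it Put $\gamma=2(d+1)/\beta$. If $t\in T^\circ$ and
$0\le G\sim_\bQ\gamma Q$ does not contain $Y_t$, then $(Y,B+G)$ is
sub-klt near $Y_t$.}

The divisor $G_Z=\rho_*(M_1+G)$ does not contain $Z_t$. By the
projection formula, (b) and \eqref{degrees},
$$H^{k-1}\cdot G_Z\cdot Z_t\le
C_2^{k-1}A^{k-1}\cdot(M_Y+\gamma Q)\cdot V\le C_3/\beta.$$
We may assume $C_3/\beta<\eps$. As $H|_{Z_t}$ is very ample, it follows
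that
$$\mult_zG_Z\le\mult_z(G_Z|_{Z_t})<\eps\qquad\text{for all }z\in Z_t.$$
So $(Z,\frac1\eps G_Z)$ is klt near $Z_t$. Since $(Z,\Gamma)$ is lc, the
pair $(Z,(1-\eps)\Gamma+G_Z)$ is klt near $Z_t$.

The divisor $K_Y+B+M_1+G\sim_\bQ(1+\gamma)Q$ is nef. The negativity
lemma and \eqref{boundary} give, on $Y^\circ$,
$$K_Y+B+M_1+G\le\rho^*\bigl(K_Z+(1-\eps)\Gamma+G_Z\bigr).$$
The assertion follows.
\medskip

{\bf Step 4}. {\it Proof of $(*)$.}

Let $x$ be very general, and let $V=Y_t$ be the fibre through $x$. Then
$t\in T^\circ$ and $V\not\subset\Supp B$. Let $\Lambda\subset|qQ|$ be the
system of divisors with multiplicity at least $q\beta$ at $x$. Choose
$q$ so divisible that the base locus of $\Lambda$ is $\Bs_\beta(Q;x)$.
Then \eqref{component} has two consequences.
\begin{itemize}
\item[(1)] By Lemma \ref{diff}, every member of $\Lambda$ has
multiplicity at least $q(\beta-\mu)\ge q\beta/2$ along $V$.
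\item[(2)] There is an open set $U$ with $t\in U\subset T^\circ$ such
that no fibre over $U\setminus\{t\}$ lies in the base locus of
$\Lambda$.
\end{itemize}

Let $\sigma:W\to Y$ be a log resolution of $B$ and $\Lambda$ which
dominates the blow-up of $V$. Let $E_V\subset W$ be the divisor which
computes $\mult_V$. Let $\Phi$ be the fixed part of $\sigma^*\Lambda$,
so that $q\sigma^*Q-\Phi$ is nef. Define $\Theta$ by
$$K_W+\Theta=\sigma^*(K_Y+B)+\frac\gamma q\Phi,$$
and write $\lceil-\Theta\rceil=\Theta_1-\Theta_2$, where $\Theta_1$ and
$\Theta_2$ are effective without common components. Put
$\nu=\pi\circ\sigma$. Then $\Theta_1$ is $\nu$-exceptional. By
\eqref{crepant},
$$-(K_W+\Theta)\sim_\bQ\sigma^*M_Y+\frac\gamma q(q\sigma^*Q-\Phi)
-(1+\gamma)\sigma^*Q.$$
This divisor is $\nu$-nef, and $\nu$ is birational. So
$R^1\nu_*\cO_W(\Theta_1-\Theta_2)=0$ by the Kawamata--Viehweg vanishing
theorem, and we get a surjection
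\begin{equation}\label{surj}
\cO_{X'}=\nu_*\cO_W(\Theta_1)\longrightarrow
\nu_*\cO_{\Theta_2}(\Theta_1).
\end{equation}

By (1), the coefficient of $E_V$ in $\Theta$ is at least
$(d+1)-(r-1)\ge2$. Hence $\Theta_2\ge2E_V$. By (2) and Step 3, applied
to $\gamma/q$ times suitable members of $\Lambda$, the divisor
$\Theta_2$ meets no fibre over $U\setminus\{t\}$. Thus $\Theta_2$ is a
disjoint union $\Theta_2'\sqcup\Theta_2''$, where $\Theta_2'\ge2E_V$ is
supported over $t$.

Take $y\in V$ and $u\in\cO_{T,t}$. The function which is
$(f\sigma)^*u$ on $\Theta_2'$ and $0$ on $\Theta_2''$ gives a global
section of $\cO_{\Theta_2}(\Theta_1)$. By \eqref{surj}, it lifts near
$\pi(y)$ to some $g\in\cO_{X',\pi(y)}$. As $E_V$ is not a component of
$\Theta_1$, the function $\pi^*g-f^*u$ vanishes to order at least $2$
along $V$. In particular $\pi^*g$ and $f^*u$ have the same differential
at $y$. Since $u$ was arbitrary,
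\begin{equation}\label{kernel}
\ker d\pi_y\subset\ker df_y\qquad\text{for all }y\in V.
\end{equation}

Now let $E$ be a $\pi$-exceptional prime divisor. We may assume that it
dominates $T$. The inclusion \eqref{kernel} is a constructible
condition on $y$ and holds on very general fibres. So it holds on a
dense open subset of $E$. Therefore $f$ is constant on the components
of a general fibre of $\pi|_E$, and these have positive dimension. By
semicontinuity, every point of $E$ lies on a curve in $E$ which is
contracted by both $\pi$ and $f$. This proves $(*)$.
\medskip

{\bf Step 5}. {\it The contradiction.}

Again $r\ge0$ is arbitrary. Let $V$ be a general fibre, $V'$ the
normalization of $\pi(V)$, and $\pi_V:V\to V'$ the induced birational
morphism. By $(*)$, the divisors $B|_V$ and $B'|_V$ are
$\pi_V$-exceptional. Since $K_V+B'|_V=(\pi^*K_{X'})|_V$, the divisor
$K_{V'}$ is $\bQ$-Cartier and $K_V+B'|_V=\pi_V^*K_{V'}$. The divisor
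$B'|_V$ has simple normal crossing support and coefficients at most
$1-\eps$. Hence $V'$ is $\eps$-lc.

The fractional part of $M_Y$ is $\pi$-exceptional. By $(*)$ again, the
big divisor $M_{V'}:=\pi_{V*}(M_Y|_V)$ has {\it integer} coefficients.
Also $Q|_V=\pi_V^*(K_{V'}+M_{V'})$ by \eqref{crepant}.

Put $\lambda=\beta/(2vm^d)$, which we may assume exceeds $1$. By
\eqref{numbers},
$$Q^k\cdot V>k\lambda\,Q^{k-1}\cdot M_Y\cdot V.$$
So $(Q-\lambda M_Y)|_V$ is big, by Siu's criterion
\cite[Theorem 2.2.15]{Laz}. Pushing forward, we find that
\begin{equation}\label{big}
K_{V'}-(\lambda-1)M_{V'}\quad\text{is big}.
\end{equation}
In particular $K_{V'}$ is big, and $\vol(K_{V'})\le Q^k\cdot V\le v$.

Let $V'\dashrightarrow V^c$ be the canonical model \cite{BCHM}. This
map is a birational contraction, and $V^c$ is $\eps$-lc. By (C), $V^c$
has a very ample divisor $H_c$ with $H_c^k\le C_4$. A general curve
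section of $V^c$ is smooth of degree at most $C_4$, so adjunction gives
$K_{V^c}\cdot H_c^{k-1}\le C_4^2$. The push-forward of $M_{V'}$ to $V^c$
is a big Weil divisor, so its degree with respect to $H_c$ is at least
$1$. Now \eqref{big} gives $\lambda-1\le C_4^2$. This fails for large
$\beta$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{seshadri}}]
We show by induction on $r$, for $0\le r\le d$, that for every integer
$b\ge1$ there is a positive integer $l=l(d,\eps,r,b)$ with $K_X+lN$ big
and $e_r(K_X+lN)>b$. For $r=0$ this is (B).

Assume the statement for some $r<d$. Given $b$, take $\beta$ from
Theorem \ref{key}, and put $l=l(d,\eps,r,\beta)$. Theorem \ref{key},
applied to $M=lN$, gives $e_{r+1}(K_X+(\beta+1)lN)>b$. This completes
the induction.

The theorem follows from the case $r=d$, since $e_d(K_X+lN)$ is
non-decreasing in $l$ by \eqref{mono}.
\end{proof}

\section{\bf Birationality of adjoint systems}

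Let $X$ and $N$ be as in Theorem \ref{seshadri}. For a rational number
$\delta>0$ put $l(\delta):=l_0(d,\eps,4d/\delta)$. The passage from
Seshadri constants to birationality is the usual one (see \cite{EKL}).

\begin{prop}\label{bir}
Let $L$ be a $\bQ$-Cartier Weil divisor on $X$. If
$L-\delta(K_X+l(\delta)N)$ is pseudo-effective, then $|K_X+L|$ is
birational.
\end{prop}
\begin{proof}
Use the notation of \ref{setup} with $M=l(\delta)N$, and put
$s=4d/\delta$. Then $e_d(Q)>s$, and $p^*L-\frac\delta2Q$ is big. On a
high enough model $Y$ we can write
$$p^*L-\tfrac\delta2Q\sim_\bQ H+G,$$
where $H$ is nef and big, $G\ge0$, and $P:=p^*L-G$ has simple normal
crossing support.

Let $x,y\in Y$ be distinct very general points. Let $\sigma$ be their
blow-up, with exceptional divisors $E_x$ and $E_y$. The point $x$ is
isolated in $\Bs_s(Q;x)$. So $Q\cdot C\ge s\mult_xC$ for every
irreducible curve $C$ through $x$, and $\sigma^*Q-sE_x$ is nef. The same
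holds for $y$. Hence
$$\sigma^*P-d(E_x+E_y)\sim_\bQ\sigma^*H+\tfrac\delta4(\sigma^*Q-sE_x)
+\tfrac\delta4(\sigma^*Q-sE_y)$$
is nef and big. By the Kawamata--Viehweg vanishing theorem,
$$H^1\bigl(Y,\cO_Y(K_Y+\lceil P\rceil)\otimes
\mathfrak m_x\mathfrak m_y\bigr)=0.$$
Thus $|K_Y+\lceil P\rceil|$ separates any two very general points, so it
is birational. Finally, $p_*(K_Y+\lceil P\rceil)\le K_X+L$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Put $l_1=l(1/2)$ and $c=\delta\,l(\delta)$. In each case we apply
Proposition \ref{bir}.

For (i), take $L=(a-1)K_X+lN$. Then
$$L-\tfrac12(K_X+l_1N)=(a-\tfrac32)(K_X+l_1N)+(l-(a-1)l_1)N.$$

For (ii), take $L=lN$. Then
$$L-\delta(K_X+l(\delta)N)=\delta(tN-K_X)+(l-\delta t-c)N.$$

For (iii), take $L=K_X$. Then
$L-\frac12(K_X+l_1N)=\frac12(K_X-l_1N)$.

All three right hand sides are pseudo-effective.
\end{proof}

\begin{rem}\label{examples}
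The dependence on $\eps$ is necessary. On $\bP(1,1,n)$, with
$N=\cO(1)$, the system $|2K+lN|$ is empty for $l<2n+4$.

The summand $K_X$ in Theorem \ref{seshadri} is necessary too. For
$h\ge3$ consider the surface
$$X_h=\{u^{h(h-1)}+z^h+w_1^{h-1}+w_2^{h-1}=0\}\subset\bP(1,h-1,h,h)$$
and $N=\cO(1)$. Its singularities are $h-1$ Du Val points of type
$\frac1h(1,-1)$. One has $N^2=1/h$, and $h^0(lN)=1$ for $0\le l<h-1$.

Theorem \ref{seshadri} shows, however, that $N$ cannot have small
degree on a covering family of curves of bounded genus:
\end{rem}

\begin{cor}
Let $X$ be a projective $d$-fold with canonical singularities and $N$ a
nef and big Weil divisor on $X$. Every irreducible curve $C$ of
geometric genus $g$ through a very general point of $X$ satisfies
$$N\cdot C\ge\frac{3}{l_0(d,1,2g+1)}.$$
\end{cor}
\begin{proof}
Put $l=l_0(d,1,2g+1)$. Theorem \ref{seshadri} gives
$(K_X+lN)\cdot C\ge 2g+1$. Let $\widetilde C$ be the strict transform of
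$C$ on a resolution $Y$. It moves in a covering family of curves of
geometric genus $g$, so $K_Y\cdot\widetilde C\le2g-2$. Since $X$ is
canonical, $K_X\cdot C\le K_Y\cdot\widetilde C$. Hence $lN\cdot C\ge3$.
\end{proof}

\end{document}
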